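# The Type I blow-up rate of the mean curvature: an elementary proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le and Sesum proved that, along a closed Type I mean curvature flow, the mean curvature blows up at the same rate as the second fundamental form. We give a half-page proof using only the maximum principle and Taylor's formula. It yields $\max|H|\ge c\,(T-t)^{-1/2}$ at every time, with $c$ depending only on the dimension and the Type I constant. Le and Sesum also state the theorem with $H$, taken with respect to the outward normal, in place of $|H|$. We show that this signed form is false in every dimension $n\ge2$: a round torus with a small hole is a counterexample.

## 1. Introduction

Let $M^n$ be a closed manifold. Let $F:M\times[0,T)\to\mathbb R^{n+1}$ be a family of immersions solving
$$\partial_tF=-H\nu,$$
with first singular time $T<\infty$. Here $\nu$ is a unit normal, $A=d\nu$ is the shape operator and $H=\operatorname{tr}A$. For a one-sided immersion we pass to a double cover. The flow is of *Type I* if
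$$\max_{M_t}|A|^2\le \frac{C_0}{T-t}\qquad(0\le t<T).\tag{1}$$

### Previous results

Le and Sesum [LS1] and Cooper [Co] showed that (1) forces $|H|$ to be unbounded. The main theorem of Le and Sesum's later paper [LS2] gives the rate, and is stated there in two forms. The unsigned form [LS2, Theorem 1.3] is
$$\limsup_{t\to T}\sqrt{T-t}\,\max_{M_t}|H|>0,\tag{U}$$
together with an $L^\alpha$ version for each $\alpha\ge n$. The signed form [LS2, Theorem 1.2], for embedded flows with outward normal, is
$$\limsup_{t\to T}\sqrt{T-t}\,\max_{M_t}H>0.\tag{S}$$

Their proof of (U) uses derivative estimates, compactness of the rescaled hypersurfaces, Huisken's monotonicity formula, the flatness of smooth minimal self-shrinkers, and White's local regularity theorem. Their argument for (S) also uses Huisken's classification of mean convex self-shrinkers.

Z. Wang [ZW] later proved $\limsup_{t\to T}(T-t)\max|HA|\ge\epsilon(n)$ without assuming (1). Under (1) this implies (U), with lower bound $\epsilon(n)/\sqrt{C_0}$. That proof uses local $L^p$ curvature estimates, the Michael–Simon inequality and Moser iteration. For embedded surfaces in $\mathbb R^3$, Li and Wang [LW] proved (U) without assuming (1), as a consequence of a multiplicity-one theorem.

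### Results

**Theorem A.** *There is $c=c(n,C_0)>0$ such that every closed immersed mean curvature flow satisfying (1) obeys*
$$\sqrt{T-t}\,\max_{M_t}|H|\ge c\qquad\text{for every }t\in[0,T).\tag{2}$$
*Moreover, for every $\alpha\in[1,\infty)$ there is $c_\alpha=c_\alpha(n,C_0)>0$ such that*
$$(T-t)^{\frac{\alpha-n}{2\alpha}}\,\|H\|_{L^\alpha(M_t)}\ge c_\alpha\qquad\text{for every }t\in[T/2,T).\tag{3}$$

This contains all of [LS2, Theorem 1.3]. It replaces the upper limits by bounds at each time, and its constants are uniform over all flows satisfying (1). In particular, $\max|H|$ and $\max|A|$ are comparable throughout the flow.

Of the ingredients listed above, the proof keeps only the derivative estimates, whose short proof is included. It uses no limiting hypersurface, monotonicity formula, regularity theorem or Sobolev inequality.

We do not prove (S) as stated, because it is false.

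**Theorem B.** *Let $n\ge2$. For all sufficiently small $\varepsilon>0$, the mean curvature flow starting from the embedded torus*
$$M_0=\{(x,y)\in\mathbb R\times\mathbb R^n:\ x^2+(|y|-1-\varepsilon)^2=1\}$$
*is of Type I, and its mean curvature with respect to the outward normal satisfies*
$$H\le 5(2n+1)^3\qquad\text{on }M\times[0,T).$$
*In particular, (S) fails for this flow.*

The gap in [LS2] concerns orientation. Assuming that (S) fails, the authors obtain a self-shrinker with $H\le0$. They exclude $H<0$ because such a shrinker would be a sphere or a cylinder, and these have positive mean curvature for their outward normals. But the normal of the shrinker is inherited from $M_t$. When a hole closes, this normal points *towards* the axis of the cylinder.

The following signed statement does hold.

**Corollary C.** *Assume (1), and let $c$ be as in Theorem A. Then*
$$\limsup_{t\to T}\sqrt{T-t}\,\max_{M_t}H\ge c$$
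*for at least one of the two normals $\pm\nu$. It holds for a prescribed normal whenever $\min_{M_t}H\ge-o\big((T-t)^{-1/2}\big)$ for that normal.*

Both assertions follow from (2), since $\max|H|=\max\{\max H,\,-\min H\}$. An embedded closed curve becomes convex before its singular time [Gr], so (S) is true for $n=1$. By Theorem B, this is the only dimension in which (S) holds in general.

### What is new, and credit

To my knowledge, the proof of Theorem A and the disproof of (S) are new.

The principle behind the proof is that curvature cannot double while the flow barely moves. B. Wang [BW] established this for Ricci flow by a compactness argument, and remarked that analogous results hold for mean curvature flow. The formula for $\partial_t|A|^2$ in terms of $\nabla^2H$ is also the starting point of [ZW]. Our simplification is to bound $\nabla^2H$ pointwise by the classical Landau interpolation argument along geodesics.

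The closing of the hole of a torus is a well-known phenomenon; see [SS], and [CS] for the distinction between inward and outward necks. Applying the maximum principle to the principal curvatures of a surface of revolution goes back to Huisken [H2].

## 2. Standard facts

Write $\square=\partial_t-\Delta$, and regard $A$ and $\nabla^2H$ as $(1,1)$-tensors. We use the basic evolution equations [H1]:
$$\partial_tA=\nabla^2H+HA^2=\Delta A+|A|^2A,\tag{4}$$
$$\square H=|A|^2H,\qquad \square|A|^2=-2|\nabla A|^2+2|A|^4,\tag{5}$$
$$\square|\nabla^kA|^2\le-2|\nabla^{k+1}A|^2+C(n,k)\sum_{i+j+l=k}|\nabla^iA||\nabla^jA||\nabla^lA||\nabla^kA|.\tag{6}$$
We also use that $|A|$ is unbounded as $t\to T$ [H1]. The next two consequences are classical [H2, EH].

**Fact 1.** *For every $t\in[0,T)$, we have $\max_{M_t}|A|^2\ge\dfrac1{2(T-t)}$.*

*Proof.* If this failed at some time, then (5) and comparison with the equation $y'=2y^2$ would bound $|A|$ up to time $T$. ∎

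**Fact 2.** *If $\frac12\le b\le1$ and $|A|\le\Lambda$ on $M\times[0,b]$, then $|\nabla^kA|\le C(n,\Lambda)$ on $M\times[\frac12,b]$ for $k=1,2,3$.*

*Proof.* Put $w_k=|\nabla^kA|^2$. Suppose inductively that $w_0,\dots,w_{k-1}$ are bounded in terms of $n$ and $\Lambda$ for $t\ge\tau:=(k-1)/6$. By (6), there is $B=B(n,\Lambda)\ge1$ such that, on $[\tau,b]$,
$$\square w_k\le B(1+w_k),\qquad \square w_{k-1}\le-2w_k+B.$$
Hence
$$\square\big((t-\tau)w_k+Bw_{k-1}\big)\le B+B^2.$$
The maximum principle now bounds $w_k$ for $t\ge k/6$. ∎

## 3. Proof of Theorem A

In this section $C$ denotes positive constants depending only on $n$ and $C_0$.

**Proof of (2).** Restart the flow at the given time and rescale parabolically. This preserves (1) and the left side of (2). We may therefore assume that the given time is $0$ and that $T=1$.

Suppose that $\max_{M_0}|H|\le\delta^3$ with $0<\delta\le1$. It suffices to bound $\delta$ from below.

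Put $b=1-\frac1{16C_0}$. Fact 1 gives $C_0\ge\frac12$, so $b>\frac12$. On $[0,b]$ we have $|A|^2\le16C_0$. The maximum principle for $\square H=|A|^2H$, together with Fact 2, gives
$$|H|\le e^{16C_0}\delta^3,\qquad|\nabla^3H|\le C\qquad\text{on }M\times[\tfrac12,b].$$

Fix $t\in[\frac12,b]$ and a unit-speed geodesic $\gamma:\mathbb R\to M_t$, and put $f=H\circ\gamma$. Then $f^{(j)}=\nabla^jH(\gamma',\dots,\gamma')$. By Taylor's formula,
$$|f''(0)|\le\frac{|f(\delta)-2f(0)+f(-\delta)|}{\delta^2}+\frac\delta3\sup|f'''|\le C\delta .$$
Since $\gamma$ is arbitrary and $\nabla^2H$ is symmetric, $|\nabla^2H|\le C\delta$. Thus (4) gives
$$\partial_t|A|^2=2\langle A,\nabla^2H\rangle+2H\operatorname{tr}A^3\le C\delta\qquad\text{on }M\times[\tfrac12,b].$$

Integrate in time at each point of $M$. Using Fact 1 at time $b$ and (1) at time $\frac12$, we obtain
$$8C_0\le\max_{M_b}|A|^2\le\max_{M_{1/2}}|A|^2+C\delta\le2C_0+C\delta .$$
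Hence $\delta\ge6C_0/C$. ∎

**Proof of (3).** The left side of (3) is scale invariant. Restarting at time $2t-T\ge0$ and rescaling, we may assume $T=1$ and $t=\frac12$.

By (2), there is a point $p\in M_{1/2}$ with $|H(p)|\ge c$. By (1) and Fact 2, $|A|+|\nabla H|\le C$ on $M_{1/2}$. The bound on $A$ implies that a neighbourhood of $p$ is a graph of slope at most $1$ over a disc of radius $\rho=\rho(n,C_0)>0$ in the tangent plane (see, for example, [Co, §3]).

After decreasing $\rho$, the bound on $\nabla H$ gives $|H|\ge c/2$ on this graph. Its area is at least that of the disc, $\omega_n\rho^n$. Therefore
$$\|H\|_{L^\alpha(M_{1/2})}\ge\tfrac c2\,(\omega_n\rho^n)^{1/\alpha}.\qquad∎$$

## 4. Proof of Theorem B

This section is independent of Section 3. Let $0<\varepsilon<1$, put $r=|y|$, and let $\nu$ be the outward normal.

On $[0,T)$ the flow remains embedded and, by uniqueness, $O(n)$-equivariant. Thus $M=S^1\times S^{n-1}$ carries the metric $ds^2+r^2g_{S^{n-1}}$, where $s$ is arclength along the profile curve. We have $r>0$ because $F$ is an immersion.

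The principal curvatures are the curvature $\kappa$ of the profile curve and, with multiplicity $n-1$,
$$\lambda=\frac{\langle\nu,\partial_r\rangle}{r},\qquad\text{so that}\quad|\lambda|\le\frac1r .$$
Put $u=\kappa-\lambda$, so that $H=u+n\lambda$, and define
$$z=2H+u=3u+2n\lambda .$$
At $t=0$ we have $\kappa=1$ and $\lambda=1-(1+\varepsilon)/r$. Hence, at $t=0$,
$$u=\frac{1+\varepsilon}r>0,\qquad z=2n-(2n-3)u\le2n-\frac1r.\tag{7}$$

### Step 1. Evolution inequalities

Let $e=\partial_s$ and $q=r_s/r$. Let $P=e\otimes e$ be the orthogonal projection onto the $S^1$ factor. As a $(1,1)$-tensor on $M$, $P$ is independent of $t$, and
$$A=\lambda I+uP.$$

For a warped product, $\nabla_ee=0$ and $\nabla_Xe=qX$ when $X\perp e$. Hence $\nabla_eP=0$ and $\Delta e=-(n-1)q^2e$, and so
$$\Delta P=-2(n-1)q^2P+2q^2(I-P)=2q^2(I-nP).$$
Since $\nabla u$ is parallel to $e$, the cross term in $\Delta(uP)$ vanishes. Therefore
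$$\square A=(\square\lambda-2q^2u)\,I+(\square u+2nq^2u)\,P.$$
By (4), this equals $|A|^2(\lambda I+uP)$. The tensors $I$ and $P$ are linearly independent because $n\ge2$, so
$$\square u=(|A|^2-2nq^2)\,u .$$
By (7) and the maximum principle, $u$ stays positive. Combining this with $\square H=|A|^2H$ gives
$$u>0,\qquad\square z\le|A|^2z.\tag{8}$$

Since $\square F=0$, we also have $\square r^2=-2\sum_i|\nabla y_i|^2$. Initially $r\le3$, so the maximum principle gives
$$-2n\le\square r^2\le0,\qquad r\le3.\tag{9}$$

### Step 2. A barrier independent of $\varepsilon$

Put $a=(2n+1)^3$. At any point where
$$ar^2\ge\tfrac12\quad\text{and}\quad0\le z\le9a,\tag{10}$$
both $\lambda$ and $u=(z-2n\lambda)/3$ are bounded in terms of $n$ alone. So there is a constant $B_n>0$ such that (10) implies $|A|^2z\le B_n$. Set
$$K=B_n+2na+1,\qquad J=[0,T)\cap\Big[0,\frac1{2K}\Big].$$
We claim that
$$z<ar^2-1+Kt\qquad\text{on }M\times J.\tag{11}$$

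At $t=0$ this follows from (7). Indeed, if $r\le1/(2n+1)$ then $z\le-1$. Otherwise $ar^2-1>2n>z$.

Suppose that (11) fails, and consider a point of equality at the first time of failure. There $\square(z-ar^2-Kt)\ge0$, so (8) and (9) give
$$|A|^2z\ge K-2na=B_n+1.$$
In particular $z>0$ at this point. Also, at this point,
$$z=ar^2-1+Kt\le ar^2-\tfrac12.$$
Since $r\le3$, condition (10) holds, and thus $|A|^2z\le B_n$. This contradiction proves (11).

On $M\times J$ we now have
$$2H<z<ar^2-\tfrac12<9a.\tag{12}$$
It follows that $0<3u=z-2n\lambda\le(27a+2n)/r$. Together with $|\lambda|\le1/r$, this gives a constant $C_n$ such that
$$|A|\le\frac{C_n}r\qquad\text{on }M\times J.\tag{13}$$

### Step 3. The singularity occurs early and is of Type I

Choose $\varepsilon$ with $\varepsilon^2<1/(2K)$. Let $m(t)=\min_{M_t}r^2$. Since $K>a$, we have $am(0)=a\varepsilon^2<\frac12$.

Suppose $t\in J$ and $am(t)\le\frac12$, and consider a point where $r$ attains its minimum. There $z<0$ by (12), so $2n\lambda=z-3u<0$. At a minimum of $r$ we have $\nu=\pm\partial_r$, so the sign of $\lambda$ forces
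$$\nu=-\partial_r,\qquad\lambda=-\frac1r.$$
Consequently $3H=z+n\lambda<-n/r$, and
$$\partial_tr^2=-2rH\langle\nu,\partial_r\rangle=2rH<-\frac{2n}3<-1 .$$

The function $m$ is locally Lipschitz. Wherever it is differentiable, its derivative equals $\partial_tr^2$ at a minimum point. Thus $m'\le-1$ almost everywhere, as long as $am\le\frac12$. Since $am(0)<\frac12$, this condition persists throughout $J$. Hence
$$0<m(t')\le m(t)-(t'-t)\qquad\text{for all }t\le t'\text{ in }J.\tag{14}$$

Taking $t=0$ shows that every $t'\in J$ satisfies $t'<\varepsilon^2<1/(2K)$. By the definition of $J$, this forces $J=[0,T)$.

Letting $t'\to T$ in (14) now gives $m(t)\ge T-t$. By (13) and (12),
$$|A|^2\le\frac{C_n^2}{T-t},\qquad H<\frac92(2n+1)^3\qquad\text{on }M\times[0,T).$$
So the flow is of Type I, and its outward mean curvature is bounded above as claimed. ∎

By Theorem A, the mean curvature of this torus does blow up at the Type I rate, but it does so through negative values.

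## References

[BW] B. Wang, *On the conditions to extend Ricci flow (II)*, Int. Math. Res. Not. IMRN 2012, no. 14, 3192–3223.

[Co] A. A. Cooper, *A characterization of the singular time of the mean curvature flow*, Proc. Amer. Math. Soc. 139 (2011), 2933–2942.

[CS] A. C.-P. Chu and A. Sun, *Genus-one singularities in mean curvature flow*, Geom. Topol. 29 (2025), 4299–4340.

[EH] K. Ecker and G. Huisken, *Interior estimates for hypersurfaces moving by mean curvature*, Invent. Math. 105 (1991), 547–569.

[Gr] M. Grayson, *The heat equation shrinks embedded plane curves to round points*, J. Differential Geom. 26 (1987), 285–314.

[H1] G. Huisken, *Flow by mean curvature of convex surfaces into spheres*, J. Differential Geom. 20 (1984), 237–266.

[H2] G. Huisken, *Asymptotic behavior for singularities of the mean curvature flow*, J. Differential Geom. 31 (1990), 285–299.

[LS1] N. Q. Le and N. Sesum, *The mean curvature at the first singular time of the mean curvature flow*, Ann. Inst. H. Poincaré Anal. Non Linéaire 27 (2010), 1441–1459.

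[LS2] N. Q. Le and N. Sesum, *Blow-up rate of the mean curvature during the mean curvature flow and a gap theorem for self-shrinkers*, Comm. Anal. Geom. 19 (2011), 633–659. Statements and theorem numbers refer to arXiv:1011.5245.

[LW] H. Li and B. Wang, *On Ilmanen's multiplicity-one conjecture for mean curvature flow with type-I mean curvature*, arXiv:1811.08654.

[SS] H. M. Soner and P. E. Souganidis, *Singularities and uniqueness of cylindrically symmetric surfaces moving by mean curvature*, Comm. Partial Differential Equations 18 (1993), 859–894.

[ZW] Z. Wang, *A local estimate for the mean curvature flow*, arXiv:2108.00746.
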